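\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ab}{\bar\alpha}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dt}{\tilde\partial_t}

\begin{document}

\title{Asymptotically safe Proca theories with three relevant directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalised Proca theories coupled to gravity have candidate ultraviolet fixed points. Those found so far either have at least four relevant directions or lie beyond a pole of the regulated vector propagator. We treat the strict Proca theory, without a gauge-fixing parameter, using a regulator that preserves the structure of the massive propagator. In St\"uckelberg variables the functional renormalisation group flow is then regular at vanishing mass. We derive the flow of the vector potential, including gravitons, to all orders in the field. We find an interacting fixed point with three relevant directions: two belong to gravity, and the third is the vector mass. At every polynomial order and sufficiently weak gravitational coupling, all self-interactions in $G_2(X)$ and $G_3(X)$ are irrelevant. At the self-consistent gravitational coupling we establish this at quartic and sextic order. The critical surface contains trajectories with positive squared mass and predicts $G_3=0$, which fixes the equation of state of an isotropic vector background to $w=-1$.
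\end{abstract}

\maketitle

\section{Introduction}

Generalised Proca theories (GPTs) describe a self-interacting massive vector field with three polarisations \cite{Heisenberg:2014}. They provide models of late-time acceleration \cite{DeFelice:2016}, but as effective field theories they leave their couplings undetermined. An asymptotically safe ultraviolet (UV) completion would change this. Only the relevant directions of the fixed point (FP) remain free, and all other couplings are predicted; see \cite{Pawlowski:2023,Eichhorn:2022} for reviews.

Two works have searched for such a completion. Heisenberg, Platania and Rufrano Aliberti \cite{HPR} found a FP with positive squared mass and five relevant directions, and a tachyonic partner with four. Their flow is singular at zero mass. Pastor-Marcos, Heisenberg, Pastor-Guti\'errez, Pawlowski and Reichert \cite{PM} used the fluctuation approach with a longitudinal kinetic term $(\partial\cdot A)^2/2\xi$, which is removed by $\xi\to\infty$. Their main candidate, Proca$^\star$, has four relevant directions and a negative squared mass. A recent study of bumblebee models \cite{Belchior} derives matter flows and a mixed metric--vector Hessian, but leaves the coupled FP open.

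In this work we construct a FP of the strict Proca theory with \emph{three} relevant directions. We use the gravitational gauge and approximation of \cite{PM}, and change two things. First, our regulator acts on the longitudinal mode without giving it a new kinetic term. Second, we measure each self-interaction in the appropriate power of the running mass. The flow is then regular at zero mass, and the FP lies there. The longitudinal mode survives in this limit and remains interacting. The vector mass is the only relevant coupling of the vector sector, and the regulated vector propagator is positive along the massive trajectories that leave the FP.

The construction builds on known ideas. At high energy a massive vector becomes a photon and a shift-symmetric St\"uckelberg scalar \cite{Ruegg,Heisenberg:2014}, and the associated power counting is standard \cite{Kribs}. Gravity induces a shifted Gaussian FP for such a scalar \cite{Eichhorn:2012,Laporte,dBKS,ESW}. It was also noticed in \cite{HPR} that the singularity at zero mass is avoided if other couplings vanish faster than the mass. What we add is a Proca flow that reaches this limit regularly, its explicit form at finite mass, and the resulting FP, spectrum and critical surface. As in \cite{HPR,PM}, all statements concern truncated Euclidean flows.

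\section{Strict Proca theories and their massless limit}
\label{sec:setup}

We consider the effective action
\begin{equation}
\Gamma_k=\Gamma_k^{\rm grav}+\int\! d^4x\sqrt g\,\Big\{\frac{Z_a}{4}F_{\mu\nu}F^{\mu\nu}+G_2(X)+Z_a^{1/2}G_3(X)\nabla^\mu A_\mu\Big\},
\qquad X=\frac{Z_a}{2}A_\mu A^\mu .
\label{eq:action}
\end{equation}
Here $G_2=M_a^2X+G_{22}X^2+\dots$ and $G_3=G_{31}X+\dots$. The gravitational part is the gauge-fixed Einstein--Hilbert action, expanded as $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$. The flow equation \cite{Wetterich} reads
\begin{equation}
\partial_t\Gamma_k=\tfrac12\,\dt\,{\rm STr}\ln\big(\Gamma_k^{(2)}+R_k\big),\qquad t=\ln k,
\label{eq:wetterich}
\end{equation}
where $\dt$ acts on the regulator only.

\subsection{Regulator and St\"uckelberg variables}

Let $P=p^2(1+r)=\max(p^2,k^2)$, which defines the Litim shape function $r$ \cite{Litim}. For the vector we choose
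\begin{equation}
R_{\mu\nu}=Z_a\,p^2r\,\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2+M_a^2}\Big),
\qquad\text{so that}\qquad
\big(\Gamma^{(2)}_{aa}+R\big)^{-1}_{\mu\nu}=\frac{\delta_{\mu\nu}+p_\mu p_\nu/M_a^2}{Z_a\,(P+M_a^2)} .
\label{eq:reg}
\end{equation}
This is the Proca propagator with its denominator regulated. It is positive definite for $M_a^2>0$, and all its components depend on $k$. By contrast, the longitudinal part of the regulator of \cite{PM} vanishes as $\xi\to\infty$.

We define the dimensionless quantities
\begin{equation}
\mu_a=\frac{M_a^2}{k^2},\qquad B_\mu=\frac{Z_a^{1/2}M_a}{k^2}A_\mu,\qquad Y=\tfrac12B_\mu B^\mu,\qquad
G_2=k^4K(Y),\qquad G_3=M_ak\,W(Y),
\end{equation}
with expansions
\begin{equation}
K=Y+\sum_{n=2}^{N}K_nY^n,\qquad W=\sum_{n=1}^{N'}W_nY^n .
\label{eq:poly}
\end{equation}
The couplings of \cite{PM} are $g_{a^4}=G_{22}=\mu_a^2K_2$ and $2g_{a^3}=G_{31}=\mu_a^{3/2}W_1$. For $\mu_a>0$ this is only a change of coordinates, but it resolves the point $\mu_a=g_{a^3}=g_{a^4}=0$ into a family of different limits. From now on we use units $k=1$ and absorb $Z_a$ into the field.

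In these variables the flow is regular at $\mu_a=0$. To see this, note that a vector leg of any vertex enters either through $F_{\mu\nu}$ or through $B_\mu$, with a coefficient independent of $\mu_a$. By \eqref{eq:reg}, the fluctuations $f_{\mu\nu}$ and $b_\mu$ of these two fields have the propagators
\begin{equation}
\langle b_\mu b_\nu\rangle=\frac{\mu_a\delta_{\mu\nu}+p_\mu p_\nu}{P+\mu_a},\qquad
\langle f_{\mu\nu}b_\rho\rangle=i\sqrt{\mu_a}\;\frac{p_\mu\delta_{\nu\rho}-p_\nu\delta_{\mu\rho}}{P+\mu_a},
\label{eq:props}
\end{equation}
while $\langle ff\rangle$ is the Maxwell expression with denominator $P+\mu_a$. Since $P\geq1$, every diagram in \eqref{eq:wetterich} is analytic in $\sqrt{\mu_a}$ near zero, at fixed external $B$, $F$ and $h$.

The projection onto couplings introduces no inverse power of the mass. Such a power could only come from an external field strength, $F=dB/\sqrt{\mu_a}$, in the flow of $K$ or $W$. But $K$ is read off at constant $B$, and $W$ at first order in derivatives, where $F_{\mu\nu}B^\mu B^\nu=0$. Finally, the action is unchanged under $(\sqrt{\mu_a},F)\to(-\sqrt{\mu_a},-F)$ at fixed $B$. Hence the $\beta$-functions are analytic in $\mu_a$ at $\mu_a=0$.

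At $\mu_a=0$, \eqref{eq:props} gives $\langle fb\rangle=0$ and $\langle b_\mu b_\nu\rangle=p_\mu p_\nu/P$. The loops are then those of a Maxwell field and a massless scalar with $b_\mu=\partial_\mu\varphi$.

\subsection{Counting relevant directions}
\label{sec:count}

As in \cite{PM}, the critical exponents $\theta$ are the eigenvalues of the stability matrix, and ${\rm Re}\,\theta<0$ means relevant. Three properties determine this matrix.

\textit{(i)} The mass is renormalised multiplicatively,
\begin{equation}
\partial_t\mu_a=(-2+\eta_a+f)\,\mu_a,\qquad \eta_a=-\partial_t\ln Z_a,\qquad f=\partial_t\ln(Z_aM_a^2).
\label{eq:mu}
\end{equation}
Here $f$ is the coefficient of $Y$ in the loop term, which is regular as shown above. The surface $\mu_a=0$ is therefore invariant.

\textit{(ii)} The flows of pure graviton vertices do not depend on $K_n$ or $W_n$. A one-loop diagram with only external gravitons contains no vertex with more than two vector legs.

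\textit{(iii)} Under $A\to-A$ the $W_n$ change sign. Hence $\partial_tW_n$ is odd in $W$, all other flows are even, and $W=0$ is invariant.

At a FP with $\mu_a=W=0$ the stability matrix is thus block triangular. Its spectrum is the union of four sets: the gravitational exponents, the mass exponent $-2+\eta_a+f$, and the exponents of the $K$ and $W$ blocks. The gravitational FP and its exponents are the same for all $N$ and $N'$.

\section{Truncation and flow equations}
\label{sec:flows}

We follow the approximation of \cite{PM}. We use the harmonic Landau gauge for gravity, identify all avatars of the Newton coupling with the three-graviton coupling $g$, and project at vanishing momentum. The other gravitational couplings are the mass parameter $\mu_h$ and the constant part $\lambda$ of the three-graviton vertex. We set $\eta_h=\eta_c=0$ and drop anomalous dimensions inside loops, so $\dt$ acts only on $r$. We abbreviate
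\begin{equation}
\omega=\frac1{1+\mu_h},\quad \varepsilon=\frac{g\,\omega}{\pi},\quad \alpha=\frac{\mu_a}{1+\mu_a},\quad \ab=1-\alpha,\quad
y=\frac{K_2}{32\pi^2},\quad y_3=\frac{K_3}{(32\pi^2)^2}.
\end{equation}

For $W=0$ the determinant on a constant background can be computed in closed form (Appendix~\ref{app:det}). Let $s$ be the squared sine of the angle between $p$ and $B$, let $z=1-s$, and let $\gamma=32\pi g$. The transverse and longitudinal parts of $\langle bb\rangle$ are $T=\mu_a/(P+\mu_a)$ and $L=(\mu_a+p^2)/(P+\mu_a)$. Define
\begin{equation}
\begin{gathered}
a^{-1}=T^{-1}+K'-1,\qquad \ell^{-1}=L^{-1}+K'-1,\qquad q=aK',\qquad Q=1+2YK''(as+\ell z),\\
E=P+\mu_h-\tfrac12\gamma K,\qquad J=E+\gamma YK's .
\end{gathered}
\end{equation}
Then, to all orders in $Y$ and for all $\mu_a\geq0$,
\begin{equation}
\partial_tK+4K-(4-f)\,YK'=\frac12\int\!\frac{d^4p}{(2\pi)^4}\,\dt\ln\frac{D(Y)}{D(0)},
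\label{eq:Kflow}
\end{equation}
where
\begin{equation}
D=\frac{E^2\,\big[E+\gamma YK's(1-q)\big]^2}{a^3\ell}
\Big\{QJ^2+\gamma Y^2K''\Big[\big(2s(1-2q)-\tfrac32\big)J-\tfrac12\gamma YK's\,(1-4q)\Big]\Big\}.
\label{eq:D}
\end{equation}
The first two orders in $Y$, together with the two-point function of Appendix~\ref{app:proj}, give
\begin{align}
f&=\tfrac32\varepsilon\alpha(\omega+\ab)-2\ab(1+5\alpha)\,y,\label{eq:f}\\
\eta_a&=\varepsilon\Big[\omega\big(\tfrac12-\tfrac52\alpha+\tfrac53\alpha^2\big)-\ab^2+\tfrac92\alpha\ab-\tfrac13\alpha^2\Big],\label{eq:eta}\\
\partial_ty&=c_0+(4-c_1)\,y+c_2\,y^2-4\ab(1+5\alpha)\,y_3,\label{eq:y}
\end{align}
with
\begin{equation}
\begin{gathered}
c_0=\tfrac14\varepsilon^2\big[\omega(4-4\alpha+5\alpha^2)+\alpha\ab(5\alpha-2)\big],\\
c_1=3\varepsilon\big[\omega(1-3\alpha+\alpha^2)-\alpha\ab(3-2\alpha)\big],\qquad
c_2=\ab\,(9+26\alpha+37\alpha^2).
\end{gathered}
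\end{equation}
These coefficients are bounded over the whole range $0\leq\mu_a\leq\infty$. At $\mu_a=0$ and $N'=1$, the cubic coupling obeys (Appendix~\ref{app:proj})
\begin{equation}
\partial_tW_1=\big(3+8y-\tfrac32\varepsilon\omega\big)W_1 .
\label{eq:W1}
\end{equation}

By Section~\ref{sec:count}, the gravitational flows are needed only at $\mu_a=0$. We take the pure gravity part from Eq.~(14) of \cite{LQG} and add the Maxwell and scalar loops of Appendix~\ref{app:grav}:
\begin{equation}
\partial_tg=2g+\frac{8g^2}{19\pi}\,\mathcal B,\qquad
\partial_t\mu_h=-2\mu_h+\frac{2g}{\pi}\,\mathcal M,\qquad
\partial_t\lambda=-\Big(1+\frac{\partial_tg}{2g}\Big)\lambda+\frac g\pi\,\mathcal L,
\label{eq:grav}
\end{equation}
where
\begin{align}
\mathcal B={}&\tfrac{\omega^5}{15}\big(584\lambda^3-910\lambda^2+445\lambda-\tfrac{299}4\big)
+\tfrac{\omega^4}{6}\big(864\lambda^3+133\lambda^2-112\lambda+\tfrac{49}4\big)\nonumber\\
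&-\tfrac{\omega^3}{6}\big(60\lambda^2-58\lambda-15\big)-\tfrac{47}8\omega^2-\tfrac58+\big[-\tfrac{133}{120}-\tfrac{43}{240}\big],\nonumber\\
\mathcal M={}&\tfrac{\omega^3}3\big(16\lambda^2-8\lambda+\tfrac74\big)+\omega^2(2\lambda-1)-1+\big[0+\tfrac1{24}\big],\nonumber\\
\mathcal L={}&\omega^4\big(2\lambda^3-4\lambda^2+3\lambda-\tfrac{11}{20}\big)-4\omega^3(4\lambda^2-\lambda)+\omega^2(1-3\lambda)+\tfrac65+\big[\tfrac1{20}-\tfrac1{60}\big].
\end{align}
In each square bracket the first entry is the Maxwell loop and the second the scalar loop.

\section{Fixed points}
\label{sec:FP}

Our main result is the FP in Table~\ref{tab:FP}, which we call the St\"uckelberg FP. All its entries solve algebraic equations displayed in this paper and can be checked by substitution.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccccccl}
Order & $g$ & $\mu_h$ & $\lambda$ & $\mu_a$ & $W_1$ & $K_2$ & $\theta$ (gravity; mass; self-interactions)\\
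\hline
$A^4$ & $0.545$ & $-0.139$ & $-0.192$ & $0$ & $0$ & $-4.7$ & $-1.5\pm1.6i,\ 1.4;\ -2.05;\ 2.5,\ 3.0$\\
$A^6$ & $0.545$ & $-0.139$ & $-0.192$ & $0$ & $0$ & $-4.5$ & $-1.5\pm1.6i,\ 1.4;\ -2.06;\ 2.5,\ 3.5,\ 5.8$
\end{tabular}
\end{ruledtabular}
\caption{The St\"uckelberg FP for $N=2$ and $N=3$, both with $N'=1$. The first row has the operator content of \cite{PM}.}
\label{tab:FP}
\end{table}

\subsection{St\"uckelberg fixed point}

Take $N=2$ and $N'=1$. At $\mu_a=W_1=0$, \eqref{eq:y} becomes
\begin{equation}
\partial_ty=9y^2+(4-3\varepsilon\omega)\,y+\varepsilon^2\omega .
\label{eq:y0}
\end{equation}
Suppose that the gravitational FP has $g>0$, $\omega>0$ and
\begin{equation}
3\varepsilon\omega+6\varepsilon\sqrt\omega<4 .
\label{eq:cond}
\end{equation}
Then \eqref{eq:y0} has two real roots. The larger root and its exponent are
\begin{equation}
y_*=\frac{\theta_4-(4-3\varepsilon\omega)}{18}<0,\qquad
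\theta_4=\sqrt{(4-3\varepsilon\omega)^2-36\,\varepsilon^2\omega}>0 .
\end{equation}
The cubic and mass exponents follow from \eqref{eq:W1} and \eqref{eq:mu}. Using $-(4-3\varepsilon\omega)/18<y_*$ and $\varepsilon\omega<4/3$, we obtain
\begin{equation}
\theta_3=3+8y_*-\tfrac32\varepsilon\omega>\tfrac{11}9-\tfrac16\varepsilon\omega>1,\qquad
\theta_M=-2+\varepsilon\big(\tfrac\omega2-1\big)-2y_*<-\tfrac{14}9+\tfrac16\varepsilon\omega<-\tfrac43 .
\end{equation}
Thus \emph{every gravitational FP satisfying \eqref{eq:cond} extends to a Proca FP with exactly one more relevant direction, the mass.}

It remains to solve \eqref{eq:grav}. The FP conditions are $g=-19\pi/(4\mathcal B)$, $\mu_h=g\mathcal M/\pi$ and $\lambda=g\mathcal L/\pi$. They hold at
\begin{equation}
(g,\mu_h,\lambda)=(0.545,\,-0.1392,\,-0.1915),\qquad\text{where}\quad(\mathcal B,\mathcal M,\mathcal L)=(-27.38,\,-0.803,\,-1.103).
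\end{equation}
In the variables $(\ln g,\mu_h,\lambda)$ the stability matrix is
\begin{equation}
\begin{pmatrix}-2&9.70&8.88\\-0.278&-2.94&-1.625\\-0.383&3.24&3.40\end{pmatrix},
\end{equation}
with characteristic polynomial $\theta^3+1.54\,\theta^2+0.44\,\theta-6.70$ and eigenvalues $-1.48\pm1.57i$ and $1.43$.

At this point $\omega=1.162$ and $\varepsilon=0.2015$. The left side of \eqref{eq:cond} equals $2.0$, so the condition holds with a factor of two to spare. We find
\begin{equation}
y_*=-0.0149,\qquad\theta_M=-2.05,\qquad\theta_3=2.53,\qquad\theta_4=3.03 .
\end{equation}
The FP therefore has three relevant directions. No smaller number can leave the Newton constant, the cosmological constant and the vector mass all adjustable. Although $g_{a^4}$ tends to zero in the UV, the ratio $g_{a^4}/\mu_a^2$ tends to $-4.7$, and this ratio is the interaction strength of the longitudinal mode.

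The smaller root of \eqref{eq:y0}, $y=-0.35$, has five relevant directions in total. At $g=0$ it lies at $K_2=-128\pi^2/9$, with $\theta_4=-4$ and $\theta_3=-5/9$. These values agree with the scalar computation of \cite{ESW}, which checks \eqref{eq:W1} and \eqref{eq:y0}. The results of \cite{dBKS} indicate that this root is a truncation artefact, and we do not use it.

\subsection{Higher orders in the vector field}

Let $N$ and $N'$ be arbitrary, set $\mu_a=0$, and treat $g$ as a parameter at fixed $\omega>0$. The $\beta$-functions are polynomials in $g$, $K_n$ and $W_n$. At the origin, their linear part consists of canonical scaling and of scalar tadpoles, which lower the power of $Y$ by one. The Jacobian is therefore triangular, with the distinct positive diagonal entries $4(n-1)$ and $4n-1$. By the implicit function theorem there is a unique FP near the origin for small $g$, and it is analytic in $g$. Uniqueness and property \textit{(iii)} imply $W=0$.

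To first order in $\gamma_h=\gamma/(P+\mu_h)$, and with $K=Y+\delta K$, the gravitational part of the angular average of $\ln D$ is $3\gamma_h(Y\delta K'-\delta K)+O(\delta K^2)$. It vanishes for $\delta K=0$, so $K_n=O(g^2)$ at the FP. It is also diagonal in the powers $Y^n$. The same holds for the corresponding term \eqref{eq:Wgrav} in the flow of $W$. The Jacobian thus stays triangular at order $g$, and its eigenvalues are
\begin{align}
\theta[K_n]&=(n-1)(4-3\varepsilon\omega)+O(g^2), && n\geq2,\nonumber\\
\theta[W_n]&=(4n-1)\big(1-\tfrac12\varepsilon\omega\big)+\tfrac13(n-1)\,\varepsilon(1+\omega)+O(g^2), && n\geq1 .
\end{align}
The mass exponent is $-2+O(g)$. Hence, \emph{at every polynomial order and for sufficiently small $g$, the mass is the only relevant coupling of the vector sector.} The admissible range of $g$ may depend on the order, and we do not claim convergence as $N\to\infty$ at fixed $g$.

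At $g=0.545$ we can test the next order directly. For $N=3$ and $\mu_a=0$, \eqref{eq:Kflow} adds the term $-4y_3$ to \eqref{eq:y0} and gives
\begin{equation}
\partial_ty_3=(8-6\varepsilon\omega+27y)\,y_3+\tfrac1{16}\varepsilon^3\omega+6\varepsilon^2\omega\,y-\tfrac23\varepsilon(1+\omega)\,y^2-\tfrac{74}5y^3 .
\label{eq:y3}
\end{equation}
The FP moves to $y=-0.01418$, $y_3=5.5\times10^{-4}$. The $K$ block of the stability matrix has rows $(3.04,\,-4)$ and $(0.297,\,6.21)$, with eigenvalues $3.5$ and $5.8$. The quartic coupling changes by five per cent, and the number of relevant directions is still three.

\subsection{Relation to earlier fixed points}
\label{sec:compare}

With the regulator of \cite{PM}, the regulated longitudinal two-point function for $p^2\leq k^2$ is $Z_ak^2(1/\xi+\mu_a)$. Table~\ref{tab:old} evaluates its sign on their solutions. It is negative for Proca$^\star$ at all tabulated $\xi$, including $\xi=\infty$. It is also negative at the tabulated finite $\xi$ for Gemini$_1$, their only solution with three relevant directions.

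A trajectory from either point to $\mu_a>0$ must cross $1/\xi+\mu_a=0$, where the regulated propagator diverges for all $p^2\leq k^2$. Within the expansion about $A_\mu=0$, no regular trajectory connects these points to a Proca theory with positive squared mass. This argument does not address an expansion about a nonzero vector background.

The other three solutions have at least four relevant directions, and $|\xi\mu_a|<1$ at $\xi=100$. At momenta $p\sim k$ their auxiliary longitudinal kinetic term therefore still exceeds the mass term.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & Minimally coupled & Interacting & Gemini$_1$ & Gemini$_2$ & Proca$^\star$\\
\hline
Relevant directions & 5 & 4 & 3 & 5 & 4\\
$1+\xi\mu_a$ & $1$ & $0.98$ & $-1.0$ & $1.8$ & $-36$
\end{tabular}
\end{ruledtabular}
\caption{The FPs of \cite{PM} at $\xi=100$, evaluated from their Table~I.}
\label{tab:old}
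\end{table}

The minimally coupled FP of \cite{PM} provides a check of our flows. Omitting the scalar entries in \eqref{eq:grav} gives $(g,\mu_h,\lambda)=(0.541,-0.146,-0.187)$, in agreement with their values. At that point only $\eta_a=-0.084$ and graviton tadpoles contribute to the vector exponents. We obtain $-2+\eta_a=-2.08$ and $\frac32(\eta_a-\varepsilon\omega)=-0.48$, again in agreement.

For the quartic exponent we obtain $2\eta_a-3\varepsilon\omega=-0.88$, whereas their value $-0.17$ equals $2\eta_a$. The difference is the tadpole of the $A^4h^2$ vertex. Omitting that term from \eqref{eq:y0} would raise $\theta_4$ to $3.8$ and leave our count unchanged.

\subsection{Critical surface and late-time cosmology}

The flow is analytic near the St\"uckelberg FP, and no exponent is marginal. By the stable manifold theorem, the trajectories that approach it as $k\to\infty$ form a unique three-dimensional surface. By \eqref{eq:mu}, $d\mu_a$ is a left eigenvector with the relevant exponent $\theta_M$, so this surface is transverse to $\mu_a=0$. One half of it has $\mu_a>0$, with $\mu_a\propto k^{\theta_M}$ in the UV and a free prefactor. Equation~\eqref{eq:mu} preserves the sign of $\mu_a$, so the regulated vector propagator \eqref{eq:reg} stays positive along these trajectories.

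The invariant subspace $W=0$ contains all three relevant directions. By uniqueness it contains the whole critical surface, and therefore
\begin{equation}
G_3(X)=0\qquad\text{at all scales}.
\label{eq:G3}
\end{equation}
This is the vector counterpart of the vanishing cubic Horndeski coupling discussed in \cite{ESW}.

Consider the Lorentzian action \eqref{eq:action} with $G_3=0$ and an isotropic background $A_\mu=(A_0(t),\vec0)$. The field strength vanishes, so the vector equation is $G_{2,X}A_\mu=0$. It implies that $G_2$ is constant in time, and it removes the term $G_{2,X}A_\mu A_\nu$ from the stress tensor. What remains is a cosmological constant, with $w=-1$. The evolving dark energy solutions of \cite{DeFelice:2016} with constant $G_4$ need $G_3\neq0$, so they do not lie on this critical surface.

The quartic coupling can also be followed to $k\to0$, given two assumptions on the gravitational trajectory. We work at $N=2$. The first assumption is that $\varepsilon,\omega>0$ and
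\begin{equation}
3\varepsilon\omega+\varepsilon^2(1+15\omega)<\tfrac83
\label{eq:weak}
\end{equation}
at all scales. At the FP the left side is $1.45$. The second is that gravity becomes classical below a scale $k_0$, of the order of the Planck mass: $\omega\leq\omega_0$ and $\varepsilon\leq\varepsilon_0k^2/k_0^2$ for $k\leq k_0$. Trajectories with a classical limit were found for pure gravity in \cite{LQG}. We have not verified the two assumptions along a complete solution of the coupled system.

For $0\leq\alpha\leq1$ we have $c_1\leq3\varepsilon\omega$, $0\leq c_2\leq16$ and $|c_0|\leq\varepsilon^2(1+15\omega)/12$. With $\tau=\ln(k_0/k)$, \eqref{eq:y} gives
\begin{equation}
\partial_\tau|y|\leq-\big(4-3\varepsilon\omega-16|y|\big)\,|y|+\tfrac1{12}\varepsilon^2(1+15\omega).
\label{eq:ineq}
\end{equation}
By \eqref{eq:weak} the right side is negative at $|y|=1/12$. Since $|y_*|<1/12$, we have $|y|<1/12$ at all scales. The vector sector thus has no Landau pole, whatever the mass.

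For $\tau\geq0$, Gr\"onwall's inequality first gives $|y|=O(e^{-8\tau/3})$. Hence $3\varepsilon\omega+16|y|$ is integrable in $\tau$, and a second application gives $|y|=O\big((1+\tau)e^{-4\tau}\big)$. By \eqref{eq:f} and \eqref{eq:eta}, $\partial_t\ln M_a^2=\eta_a+f$ is then integrable, so $M_a^2$ has a finite positive limit as $k\to0$. Moreover,
\begin{equation}
|G_{22}|=32\pi^2|y|\,\frac{M_a^4}{k^4}\leq C\,\frac{M_a^4}{k_0^4}\Big(1+\ln\frac{k_0}{k}\Big),
\label{eq:G22}
\end{equation}
where $C$ depends only on $\varepsilon_0$ and $\omega_0$. Up to the logarithm, this is the size expected in an effective theory with a Planckian cutoff \cite{Kribs}. Here it follows from the flow. In particular, a condensate at $X_0=-M_a^2/(2G_{22})$ would have $|M_a^2X_0|\gtrsim k_0^4$, again up to the logarithm.

\section{Conclusions}

We have shown that the strict gravity--Proca flow is regular at zero mass, once the longitudinal mode is regulated and the couplings are measured in St\"uckelberg variables. This boundary of theory space contains an interacting FP with three relevant directions. The earlier candidates either have four or five, or are separated from positive squared mass by a pole. With the operator content of \cite{PM}, the only free parameter of the vector sector is its mass. This persists at sextic order, and at all polynomial orders for weak gravity.

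For cosmology, the critical surface sets $G_3$ to zero. Under the stated assumptions on the gravitational trajectory, it also suppresses the quartic coupling by $(M_a/k_0)^4$. The resulting theory is a nearly free massive vector, which cannot produce evolving dark energy on an isotropic background.

Our truncation omits operators such as $A^2R$, $(\nabla\cdot A)^2$ and $F^4$, as well as the curvature-squared vertices. The omitted vector operators have canonical dimension at least six in St\"uckelberg variables, but we have not computed their quantum scaling. Including them, and integrating the complete gravitational trajectories, are the next tests of this FP.

\appendix

\section{Determinant on a constant vector background}
\label{app:det}

The gauge condition states that $\bar h_{\mu\nu}=h_{\mu\nu}-\frac12\delta_{\mu\nu}h$ is transverse. On this subspace the regulated graviton Lagrangian is $(P+\mu_h)\,h_{\mu\nu}\bar h_{\mu\nu}/2\gamma$. Write $B=\sqrt{2Y}\,n$ with a unit vector $n$, and set $h_{nn}=nhn$. The Maxwell term gives no mixing, because the background field strength vanishes. To second order,
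\[
\sqrt g=1+\tfrac12h-\tfrac14h_{\mu\nu}\bar h_{\mu\nu},\qquad
\delta Y=B\cdot b-Yh_{nn}+\tfrac12b^2-Bhb+Y\,nh^2n .
\]
Twice the quadratic Lagrangian is therefore
\begin{equation}
\frac E\gamma\,h_{\mu\nu}\bar h_{\mu\nu}+2YK'\,nh\bar hn+Y^2K''h_{nn}^2+bHb-2\sqrt{2Y}\;b\cdot\big(K'\bar hn+YK''h_{nn}\,n\big).
\label{eq:quad}
\end{equation}
Here $H=a^{-1}\Pi_{\rm T}+\ell^{-1}\Pi_{\rm L}+2YK''nn$, where $\Pi_{\rm T}$ and $\Pi_{\rm L}$ are the transverse and longitudinal projectors. Its determinant is $Q/(a^3\ell)$.

Choose an orthonormal frame with $e_0=\hat p$ and $n=\sqrt z\,e_0+\sqrt s\,e_1$. The six graviton modes split by helicity in the $(e_2,e_3)$ plane. We integrate out $b$, using
\[
nH^{-1}n=\frac{as+\ell z}{Q},\qquad e_1H^{-1}n=\frac{a\sqrt s}{Q},\qquad
e_1H^{-1}e_1=a-\frac{2YK''a^2s}{Q},\qquad e_jH^{-1}e_j=a\quad(j=2,3).
\]
The two helicity-two modes have $hn=0$ and each contribute $E$. The two helicity-one modes $(e_1e_j+e_je_1)/\sqrt2$ have $hn=\bar hn=\sqrt{s/2}\,e_j$, and each contribute $E+\gamma YK's(1-q)$.

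For helicity zero write
\[
\sqrt{6/\gamma}\;h=\tfrac12(u+v)\,(2e_1e_1-e_2e_2-e_3e_3)+\tfrac12(v-u)\,(\delta+2e_0e_0).
\]
In units $\gamma=1$ this gives
\[
h_{\mu\nu}\bar h_{\mu\nu}=uv,\qquad \bar hn=2\sqrt{s/6}\;u\,e_1,\qquad nh\bar hn=\tfrac s6(u^2+3uv),\qquad
\sqrt6\,h_{nn}=\big(2s-\tfrac32\big)u+\tfrac32v .
\]
After integrating out $b$, \eqref{eq:quad} becomes $Uu^2+Juv+V(\kappa u+\frac32v)^2$, with
\[
U=\tfrac13\gamma YK's\,(1-4q),\qquad V=\frac{\gamma Y^2K''}{6Q},\qquad \kappa=2s(1-2q)-\tfrac32 .
\]
Its discriminant is $J^2+6V\kappa J-9UV$. Multiplying all factors gives \eqref{eq:D}. The left side of \eqref{eq:Kflow} follows from $\partial_t\ln Y=f-4$ at fixed $A_\mu$.

We expand using the angular averages $\langle z\rangle=\frac14$, $\langle z^2\rangle=\frac18$ and $\langle z^3\rangle=\frac5{64}$. With $x=p^2$, the coefficients of $\langle\ln D\rangle$ are
\begin{align*}
Y:\quad&3K_2(3T+L)-\tfrac32\gamma_hT,\\
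Y^2:\quad&6K_3(3T+L)-K_2^2(17T^2+2TL+5L^2)+3\gamma_hK_2(1-4T+T^2)-\tfrac18\gamma_h^2(4-4T+5T^2),\\
Y^3:\quad&10K_4x-21K_2K_3x^2+\tfrac{37}3K_2^3x^3+\gamma_h\big(6K_3+K_2^2x\big)-3\gamma_h^2K_2-\tfrac1{48}\gamma_h^3 .
\end{align*}
The last line is evaluated at $\mu_a=0$ and $x<1$. The right side of \eqref{eq:Kflow} is $(32\pi^2)^{-1}\int_0^1x\,dx\,\dt\langle\ln D\rangle$. On this interval
\[
T=\alpha,\qquad L=\alpha+\ab x,\qquad\gamma_h=32\pi^2\varepsilon,\qquad
\dt(T,L)=-2\ab\,(T,L),\qquad\dt\gamma_h=-2\omega\gamma_h .
\]
In the $Y^3$ coefficient $x$ stands for $L$, so $\dt x=-2x$ there. The elementary integrals give \eqref{eq:f}, \eqref{eq:y} and \eqref{eq:y3}.

\section{Projected vector flows}
\label{app:proj}

With $\vartheta=\Pi_{\rm T}$, the graviton propagator and its angular average are
\begin{equation}
\langle\bar h_{\mu\nu}\bar h_{\rho\sigma}\rangle=\gamma_h\big[\vartheta_{\mu(\rho}\vartheta_{\sigma)\nu}-\vartheta_{\mu\nu}\vartheta_{\rho\sigma}\big],\qquad
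\overline{\langle h_{\mu\nu}h_{\rho\sigma}\rangle}=\tfrac12\gamma_h\big[\delta_{\mu(\rho}\delta_{\sigma)\nu}-\delta_{\mu\nu}\delta_{\rho\sigma}\big].
\label{eq:hh}
\end{equation}
We write $\int_q=(16\pi^2)^{-1}\int x\,dx$, where $x$ is the squared loop momentum.

\subsection*{Anomalous dimension}

Take an external transverse field $A$ with momentum $p$, and an internal graviton with momentum $q$. The Maxwell and mass terms couple the internal vector to the current
\[
j=\mu_a\bar hA+h\,\big[(p\cdot q)A-(A\cdot q)p\big]+(p\bar hp)\,A-(A\bar hp)\,p+p^2hA,
\]
which satisfies $j\cdot(p+q)=\mu_aA\bar hp$. The exchange diagram is $-\int_qG\big((p+q)^2\big)\big\langle j^2+\mu_a(A\bar hp)^2\big\rangle$, where $G=1/(P+\mu_a)$. We extract its $p^2A^2$ coefficient using \eqref{eq:hh} and add the tadpole. This gives
\[
\partial_t\ln Z_a=\dt\int_q\gamma_h\Big[\tfrac34-\big(\tfrac34x+\tfrac74\mu_a\big)G-\big(2\mu_ax+\tfrac34\mu_a^2\big)G'-\tfrac5{12}\mu_a^2\,x\,G''\Big].
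\]
Let $G_h=1/(P+\mu_h)$. The required integrals are
\begin{gather*}
\dt\!\int\! xG_h\,dx=-\omega^2,\qquad \dt\!\int\! x^nG_hG\,dx=-\frac{2\omega\ab(\omega+\ab)}{n+1},\\
\dt\!\int\! x^nG_hG'\,dx=2\omega\ab^2,\qquad \dt\!\int\! x^2G_hG''\,dx=2\omega\ab^2(\omega-2).
\end{gather*}
The last one follows by partial integration. Together they give \eqref{eq:eta}. Its value at $\mu_a=0$ is the anomalous dimension of a minimally coupled gauge field, studied in \cite{CLPR}.

\subsection*{Flow of $W$ at $\mu_a=0$}

We set $b=\partial\varphi$ and keep one derivative of the background. The scaling term of $W_n$ is $[4n-1-(n+\frac12)f]\,W_n$. The minimal mixing vertex is $-B\bar h\,\partial\varphi\simeq\varphi\,\bar h_{\mu\nu}\partial_\mu B_\nu$, where $\simeq$ denotes equality up to total derivatives. It carries one background derivative, so it can occur at most once. Two diagrams are then linear in both $W$ and $g$.

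The graviton tadpole follows from \eqref{eq:hh} and $W'B\cdot\partial Y\simeq-W\,\partial\cdot B$. It equals $\int_q\gamma_h\,(YW'-\frac14W)\,\partial\cdot B$. The second diagram joins the minimal vertex to the vertex $-\frac12W'(BhB)\,\Box\varphi$. It equals $-\frac14\int_q\gamma_h\,(x/P)\,(YW'-W)\,\partial\cdot B$. Applying $\dt$ gives
\begin{equation}
\partial_tW\big|_{O(g)}=-2\varepsilon\omega\big(YW'-\tfrac14W\big)+\tfrac13\varepsilon(1+\omega)\,(YW'-W).
\label{eq:Wgrav}
\end{equation}

The two-scalar vertex of $W_1$ is $W_1(\delta_{\mu\nu}\,\partial\cdot B-\partial_\mu B_\nu)\,\partial_\mu\varphi\,\partial_\nu\varphi$, and it also carries a background derivative. For $N'=1$, the only other diagram with three legs and one derivative joins this vertex to $K_2[Y(\partial\varphi)^2+(B\cdot\partial\varphi)^2]$. It equals $-\frac52W_1K_2\int_q(x/P)^2\,Y\partial\cdot B$, and its flow is $5yW_1$. Adding the scaling term with $f=-2y$ and \eqref{eq:Wgrav} gives \eqref{eq:W1}.

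\section{Matter loops in the graviton flows}
\label{app:grav}

Scalar and gauge field loops in this approach were first computed in \cite{MPR,CLPR}. We rederive the coefficients needed in \eqref{eq:grav}. The kinetic terms are $\frac12\sqrt g\,g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi$ and $\frac14\sqrt g\,F^2$, and now $G=1/P$.

For constant traceless $h$, write the regulated kinetic operator at $x<1$ as $1+x\,m(h,\hat q)$. For the Maxwell field we restrict it to the three transverse components. The flow is $(16\pi^2)^{-1}\int_0^1x\,dx\,\langle\tr(1+xm)^{-1}\rangle$. Its quadratic and cubic terms, multiplied by $32\pi^2$, are
\[
\text{scalar: }\ \tfrac1{24}\tr h^2-\tfrac1{90}\tr h^3,\qquad\qquad\text{Maxwell: }\ \tfrac1{30}\tr h^3 .
\]
Comparison with $\mu_h\tr h^2/(64\pi g)+\lambda\tr h^3/(48\pi g)$ gives the brackets in $\mathcal M$ and $\mathcal L$.

For $g$ we take three transverse-traceless gravitons $h_i$ at the symmetric point. Let $u_i$ be unit vectors in the plane of the momenta, with $u_i\perp p_i$ and $\sum_iu_i=0$. At order $p^2$ there are three structures,
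\[
S_0=\tr h_1h_2h_3,\qquad S_1=\sum_{\rm cyc}(u_1h_1u_1)\tr h_2h_3,\qquad S_2=\sum_{\rm cyc}u_1h_1h_3h_2u_2 .
\]
The Einstein--Hilbert vertex is $-\frac38p^2S/(16\pi g)$, with $S=4S_0+S_1+2S_2$. Summing over polarisations gives the products $S\cdot S_0=\frac34$, $S\cdot S_1=-\frac12$, $S\cdot S_2=\frac72$ and $S\cdot S=\frac{19}2$. A vertex flow $p^2\Sigma/(16\pi^2)$ therefore contributes $-32g^2(S\cdot\Sigma)/(57\pi)$ to $\partial_tg$.

The triangle diagram is $-\int_qG(q_1^2)G(q_2^2)G(q_3^2)\,\mathcal N$, with $q_j=q+p\,u_j/\sqrt3$ and
\[
\mathcal N=\tr\big[V(h_1;q_2,q_3)\,V(h_2;q_3,q_1)\,V(h_3;q_1,q_2)\big].
\]
The vertex is $V(h;k,l)=khl$ for the scalar, and $V=(khl)\,\delta+(k\cdot l)\,h-(hl)k^{\rm T}-l\,(hk)^{\rm T}$ for the Maxwell field. Let $\Pi$ project onto the plane of the momenta, and let $\mathcal N^{(j)}$ be the part of order $p^j$. Define
\[
\langle\mathcal N^{(0)}\rangle=x^3n_0,\qquad\langle\hat q\Pi\hat q\;\mathcal N^{(0)}\rangle=x^3n_\Pi,\qquad\langle\mathcal N^{(2)}\rangle=x^2p^2n_2 .
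\]
The product of propagators is $G^3\{1+p^2[(\ln G)'+q\Pi q\,(\ln G)'']+\dots\}$. We use
\[
\dt\!\int\! x^3G^3dx=-\tfrac32,\qquad\dt\!\int\! x^4G^2G'dx=2,\qquad\dt\!\int\! x^5(G^2G''-GG'^2)\,dx=-4 .
\]
The triangle then contributes $\frac32n_2-2n_0+4n_\Pi$ to $\Sigma$. The bubble, with one linear and one quadratic vertex, is reduced in the same way with
\[
\dt\!\int\! x^2G^2dx=-\tfrac43,\qquad\dt\!\int\! x^3GG'dx=2,\qquad\dt\!\int\! x^4(GG''-G'^2)\,dx=-4 .
\]
The tadpole has no term of order $p^2$. The angular averages give the following coefficients of $(S_0,S_1,S_2)$:
\[
\begin{array}{l|ccccc}
 & n_0 & n_\Pi & n_2 & \text{bubble} & \Sigma\\ \hline
\text{scalar} & (1,0,0)/24 & (4,1,-2)/480 & (0,1,4)/144 & (1,0,0)/8 & (12,3,4)/160\\
\text{Maxwell} & (1,0,0)/12 & (98,37,26)/480 & (-18,7,26)/144 & -(3,2,2)/8 & (14,21,38)/160
\end{array}
\]
Hence $S\cdot\Sigma=43/320$ for the scalar and $133/160$ for the Maxwell field. The contributions to $\partial_tg$ are $-43g^2/(570\pi)$ and $-7g^2/(15\pi)$, which give the bracket in $\mathcal B$.

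\end{document}
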